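\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup^\ast}
\newcommand{\llc}{\mathbin{\llcorner}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fo}{\widehat{\mathcal{F}}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\curr}[1]{[\![ #1 ]\!]}
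\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\encvol}{encvol}

\title[Canham-Helfrich minimizers by counting sheets]{Multiphase Canham-Helfrich minimizers by counting sheets:\\ a short existence proof and a necessary correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the existence theorem of Brazda, Lussardi, and Stefanelli for the multiphase Canham-Helfrich functional on oriented curvature varifolds. By counting sheets along rays, we replace all compactness theorems for varifolds and currents by textbook facts on $BV$ functions. This gives a short proof of the theorem for zero spontaneous curvature. For arbitrary spontaneous curvature, the same proof yields minimizers under the same constraints, provided that coinciding sheets of opposite orientation may carry different curvatures. Some correction is unavoidable: we show that the theorem as printed is false for membranes confined to a ball.
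\end{abstract}

\maketitle

\section{Introduction}

In the model of {\sc Canham} \cite{Canham} and {\sc Helfrich} \cite{Helfrich}, a lipid vesicle at rest is a closed surface $M\subset\RR^3$ which, for its area and enclosed volume, has the least {\it bending energy}
$$
\int_M\Big(\frac\beta2\,(H-H_0)^2+\gamma\,K_G\Big)\dint\Haus^2 .
$$
Here $H$ and $K_G$ are the mean and the Gauss curvature, $\beta$ and $\gamma$ are rigidities, and $H_0$ is the spontaneous curvature. In a {\it multiphase} membrane, each phase has its own constants and its own area, and interfaces are charged by their length.

{\sc Brazda, Lussardi, \& Stefanelli} \cite{BLS} extended this energy to a functional $\F$ on oriented curvature varifolds with boundary. Their main result \cite[Theorems 4.2, 4.8, 4.9]{BLS} asserts that single- and multiphase minimizers exist if every phase satisfies
\begin{equation}\label{eq:bounds}
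-6\beta<5\gamma<0 .
\end{equation}
The hard part of the compactness argument is to show that a weak limit is still a rectifiable surface with an integer multiplicity for each orientation. In \cite{BLS} this is delegated to the theorems of {\sc Hutchinson} \cite{Hutchinson} and {\sc Mantegazza} \cite{Mantegazza}, and through them to the closure theorems of Allard and of Federer and Fleming. Lower semicontinuity is approached through the theory of measure-function pairs.

Our aim is a proof that uses none of these results. We fix a direction and count the sheets that lie behind a point and face towards it. On average over the direction, this integer-valued function is bounded in $BV$. Its limits are therefore integer-valued $BV$ functions, and their jumps give the limit surface, its tangent planes, and both multiplicities (Theorem \ref{thm:closure}). Lower semicontinuity comes from completing a square. Besides general measure theory, we need only the area and coarea formulas, compactness in $BV$, and De Giorgi's theorem on sets of finite perimeter.

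We do not prove the statement of \cite{BLS} word for word, because it is false. A minor point is that the constraints must admit a competitor, which we assume. The serious point is that $\F$ assigns the same curvature to coinciding sheets of opposite orientation. For $H_0\neq0$ this destroys lower semicontinuity, and existence can fail with it. Let $\Fo$ be the functional with the same density in which such sheets may have different curvatures, see \eqref{eq:Fo}. It equals $\F$ if $H_0=0$, and also on every varifold without such sheets. We prove the following.
\begin{itemize}
\item The problem for $\Fo$ has a solution for any number of phases, all spontaneous curvatures, and the whole range \eqref{eq:bounds}, in exactly the admissible class of \cite{BLS} (Theorem \ref{thm:main}(i)).
\item The original problem has a solution if the spontaneous curvatures vanish, or if one of these minimizers has no coinciding sheets of opposite orientation (Theorem \ref{thm:main}(ii)).
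\item For all $\beta,\gamma$ as in \eqref{eq:bounds} and all small $H_0\ne0$, the original single-phase problem in the unit ball, with area $12\pi$ and volume $4\pi/3$, has competitors but no solution (Theorem \ref{thm:non}). There is a two-phase counterexample as well (Corollary \ref{cor:non}).
\end{itemize}
The counterexamples exploit the container to which \cite{BLS} confines the membranes. We do not decide whether $\F$ always has minimizers when the container is very large.

Let us relate this to other work. The later existence arguments for curvature varifolds that we know of, such as \cite{BKS,KZ}, also invoke Hutchinson's compactness theorem. Closest to our method is {\sc Del Nin} \cite{DelNin}, who derives the closure theorem for integral currents from integer-valued $BV$ functions, by means of a cylindrical projection. Our average over directions is a weak form of the integral-geometric principle that curvature controls the mean length of apparent contours, see {\sc Langevin \& Shifrin} \cite{LS}. Failure of lower semicontinuity along sequences whose curvature is unbounded in $L^2$ is known from examples of {\sc Gro\ss e-Brauckmann} \cite{GB} and {\sc Scharrer} \cite{Scharrer}. The latter paper also proves lower semicontinuity under an $L^2$ bound for boundaries of unit density. Our sequence has bounded curvature, but its sheets cross and exchange their orientations. This is permitted in \cite{BLS}, whereas the oriented curvature identities of {\sc Bellettini} \cite{Bellettini} and {\sc Kuwert \& Zhang} \cite{KZ} exclude it.

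Section \ref{sec:notation} fixes the setting and proves the closure theorem. Section \ref{sec:functional} treats the functional, and Section \ref{sec:exist} completes the existence proof. The counterexamples are in Section \ref{sec:non}, on which nothing else depends.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Measures and $BV$ functions}

We use two standard facts about an open ball $U\subset\RR^3$.
\begin{itemize}
\item[(B1)] A bounded sequence in $BV(U)$ has a subsequence converging in $L^1(U)$ to a function in $BV(U)$ \cite[Theorem 3.23]{AFP}.
\item[(B2)] If $u\in BV(U)$ is integer-valued, then $Du=j\,n\,\Haus^2\llc M$, where $M$ is countably $2$-rectifiable with unit normal $n$, and $j$ is integer-valued. This is De Giorgi's theorem \cite[Theorem 3.59]{AFP} for the sets $\{u\ge k\}$, summed by the coarea formula \cite[Theorem 3.40]{AFP}.
\end{itemize}
The next lemma is the usual argument for the lower semicontinuity of the Willmore energy. We write $Q(\cdot,\cdot)$ for the symmetric bilinear form of a quadratic form $Q$.

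\begin{lemma}[Weak limits in $L^2$]\label{lem:riesz}
Let $W_h\wto W$ be nonnegative Radon measures on a compact metric space, let $Q$ be positive definite on $\RR^d$, and let $\int Q(F_h)\dint W_h$ be bounded. If $F_hW_h$ converges weakly-$\ast$, then the limit has the form $FW$, and $\int Q(F)\dint W\le\liminf_h\int Q(F_h)\dint W_h$.
\end{lemma}

\begin{proof}
For continuous $\Phi$ we have $\big(\int Q(F_h,\Phi)\dint W_h\big)^2\le\int Q(F_h)\dint W_h\int Q(\Phi)\dint W_h$. Let $h\to\infty$ and apply the Riesz representation theorem in $L^2_W$ with the scalar product $\int Q(\cdot,\cdot)\dint W$.
\end{proof}

\subsection{Varifolds}

Fix a compact set $K\subset\RR^3$. All varifolds will live over $K$, so test functions need not have compact support, and the open set $\Omega\supset K$ of \cite{BLS} plays no role. We identify an oriented plane with its normal $\nu\in\Sph$, and an unoriented plane with the projection $P=q(\nu):=I-\nu\otimes\nu$. The map $q$ is a local diffeomorphism onto a compact submanifold $G\subset\RR^{3\times3}$.

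An {\it oriented varifold} is a nonnegative Radon measure $V$ on $K\times\Sph$. Its first marginal is denoted by $\mu_V$. Its image on $K\times G$ is always denoted by $W=q_\sharp V$, with the same indices as $V$. The {\it enclosed volume} and the {\it mass of the boundary current} are
$$
\encvol(V):=\frac13\int x\cdot\nu\dint V,\qquad
\MM_{\partial\curr V}:=\sup\Big\{\int\nu\cdot\curl Z\dint V:\ Z\in C^\infty(\RR^3;\RR^3),\ |Z|\le1\Big\}.
$$
We call $V$ {\it integral} if
\begin{equation}\label{eq:integral}
V=(\Haus^2\llc M)\otimes(\theta_+\delta_{n}+\theta_-\delta_{-n})
\end{equation}
for a countably $2$-rectifiable set $M$ with Borel unit normal $n$ and multiplicities $\theta_\pm\colon M\to\NN_0$.

For $A\in\RR^{3\times3\times3}$ put $\bar H_i:=A_{jij}$, repeated indices being summed. An integral $V$ is an {\it oriented curvature varifold with boundary}, written $V\in AV^o$, if there are $A\in L^1_W$ and an $\RR^3$-valued Radon measure $\partial W$ on $K\times G$ with
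\begin{equation}\label{eq:curv}
\int\big(P_{ij}\,\partial_j\varphi+A_{ijk}\,\partial_{P_{jk}}\varphi+\bar H_i\,\varphi\big)\dint W=-\int\varphi\dint(\partial W)_i
\end{equation}
for all $\varphi\in C^1(\RR^3\times\RR^{3\times3})$ and $i=1,2,3$. Since $P=q(n(x))$ holds $W$-a.e., we may regard $A$ as a function of $x$. We write $\|\partial W\|$ for the total mass of $\partial W$. The uniqueness statement below is due to Mantegazza \cite{Mantegazza}.

\begin{lemma}[Uniqueness and additivity]\label{lem:unique}
The pair $(A,\partial W)$ is determined by $W$. The class $AV^o$ is closed under finite sums, and $\partial(\sum_lW^l)=\sum_l\partial W^l$.
\end{lemma}

\begin{proof}
Subtract the identities \eqref{eq:curv} for two pairs, and let $E$ be the difference of the curvatures. Fix $i,j,k$ and take $\varphi=\veps\,\zeta(x)\sin((P_{jk}-g(x))/\veps)$ with smooth $\zeta$ and $g$. Without summation,
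$$
\Big|\int E_{ijk}\,\zeta\cos\big((P_{jk}-g)/\veps\big)\dint W\Big|\le C\veps ,
$$
where $C$ is independent of $g$ and $\veps$. Let $g\to q(n)_{jk}$ $\mu_V$-a.e., and then $\veps\to0$. We get $E=0$, so the boundary measures agree too. Finally, \eqref{eq:curv} is linear in the triple of measures $(W,AW,\partial W)$, and $\sum_lA^lW^l\ll\sum_lW^l$.
\end{proof}

\subsection{Counting sheets}

The following result replaces the compactness theorems used in \cite{BLS}.

\begin{theorem}[Closure]\label{thm:closure}
Let $V_h\in AV^o$ and $V_h\wto V$, and suppose that
$$
\mu_{V_h}(K)+\int|A_h|\dint W_h+\|\partial W_h\|+\MM_{\partial\curr{V_h}}\le\Lambda\qquad\text{for all }h .
$$
Then $V$ is integral.
\end{theorem}

\begin{proof}
Fix an open ball $U\supset K$. Constants $C$ depend only on $U$.

{\it Step 1: the counting function.} We drop the index $h$ in this step. Given $\tau\in\Sph$, let $\theta^\tau:=\theta_\pm$ at the points of $M$ where $\pm n\cdot\tau>0$, and $\theta^\tau:=0$ elsewhere in $\RR^3$. Set
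$$
u^\tau(x):=\sum_{s>0}\theta^\tau(x-s\tau).
$$
The map $(x,s)\mapsto x+s\tau$ on $M\times(0,\infty)$ has Jacobian $|n\cdot\tau|$. By the area formula,
\begin{equation}\label{eq:count}
\int u^\tau\phi\dint x=\int(\nu\cdot\tau)^+\int_0^\infty\phi(x+s\tau)\dint s\dint V(x,\nu)
\end{equation}
for bounded Borel functions $\phi$ vanishing outside $U$. In particular $\|u^\tau\|_{L^1(U)}\le C\Lambda$.

To estimate $Du^\tau$, take $X\in C_c^\infty(U;\RR^3)$ with $|X|\le1$, and put $Y(x):=\int_0^\infty X(x+s\tau)\dint s$ and $Z:=\tau\times Y$. Then $|Z|\le C$ and $\curl Z=\tau\Div Y-\partial_\tau Y=\tau\Div Y+X$. With $g_k(t):=\tanh(kt)$ we have $(1+g_k(t))\,t\to2t^+$, so \eqref{eq:count} gives
$$
2\int u^\tau\Div X\dint x=\lim_{k\to\infty}\int\big(1+g_k(\nu\cdot\tau)\big)\,\nu\cdot(\curl Z-X)\dint V .
$$
The terms containing $X$ are bounded by $2\Lambda$, and $|\int\nu\cdot\curl Z\dint V|\le C\MM_{\partial\curr V}\le C\Lambda$. The remaining integrand is
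$$
g_k(\nu\cdot\tau)\,\nu\cdot\curl Z=\Div_x\Phi=P_{ij}\partial_j\Phi_i,\qquad \Phi:=g_k(\nu\cdot\tau)\,Z(x)\times\nu ,
$$
where the second equality holds because $\Phi\perp\nu$. The field $\Phi$ is even in $\nu$, so it is a smooth function of $(x,P)$. Extend it off $G$ by nearest-point projection and a cutoff. Then $|\Phi|\le C$ and $|\partial_P\Phi|\le C(1+g_k'(\nu\cdot\tau))$ on $K\times G$. Using \eqref{eq:curv} with $\varphi=\Phi_i$ and summing over $i$, we conclude that
\begin{equation}\label{eq:BV}
|Du^\tau|(U)\le C\big(\Lambda+b(\tau)\big),\qquad b(\tau):=\liminf_{k\to\infty}\int|A|\,g_k'(\nu\cdot\tau)\dint V .
\end{equation}
For every $\nu$ we have $\int_{\Sph}g_k'(\nu\cdot\tau)\dint\tau=2\pi\int_{-1}^1g_k'\le4\pi$. Hence $\int_{\Sph}b\le4\pi\Lambda$ by Fatou's lemma.

{\it Step 2: the limit surface.} By Fatou's lemma again, $\liminf_hb_h(\tau)<\infty$ for a.e.\ $\tau$. Choose a countable dense set $\cT\subset\Sph$ of such directions. For each $\tau\in\cT$, \eqref{eq:BV} and (B1) show that a subsequence of $(u_h^\tau)$ converges in $L^1(U)$ to an integer-valued $u^\tau\in BV(U)$. Take $\phi=-\partial_\tau\zeta$ in \eqref{eq:count}, pass to the limit, and apply (B2). This yields
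\begin{equation}\label{eq:jump}
\int\zeta(x)\,(\nu\cdot\tau)^+\dint V=-\int u^\tau\partial_\tau\zeta\dint x=\int_M\zeta\,j_\tau\,(n\cdot\tau)\dint\Haus^2\qquad\text{for all }\zeta\in C_c^\infty(U),
\end{equation}
with integer-valued $j_\tau$. We may use one rectifiable set $M$ and one normal $n$ for all $\tau\in\cT$. Indeed, $\cT$ is countable, and the normals of two rectifiable sets agree up to sign a.e.\ on their intersection.

{\it Step 3: tangent planes and multiplicities.} The hemispheres $\{\nu\cdot\tau>0\}$, $\tau\in\cT$, cover $\Sph$, so \eqref{eq:jump} implies $\mu_V\ll\Haus^2\llc M$. We can therefore disintegrate $V=(\Haus^2\llc M)\otimes V_x$ with finite measures $V_x$ on $\Sph$. For a.e.\ $x\in M$, by \eqref{eq:jump}, the continuous function
$$
c(\tau):=\int(\nu\cdot\tau)^+\dint V_x(\nu)
$$
is an integer multiple of $n(x)\cdot\tau$ at every $\tau\in\cT$. Thus $c(\tau)/(n(x)\cdot\tau)$ is a constant integer on each of the two hemispheres $\{\pm n(x)\cdot\tau>0\}$. By continuity, $c(\tau)=0$ for all $\tau\perp n(x)$. This forces $V_x$ to be concentrated on $\pm n(x)$, and its two weights are the integers $c(\pm n(x))$. We have proved \eqref{eq:integral}.
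\end{proof}

\section{The Canham-Helfrich functional and its correction}\label{sec:functional}

We assume \eqref{eq:bounds} from now on. The functional of \cite{BLS} on $AV^o$ is
$$
\F(V):=\int f(\nu,A(x))\dint V,\qquad
f(\nu,A):=\frac\beta2\,|\bar H-H_0\nu|^2+\gamma K_G,\qquad K_G:=\frac12|\bar H|^2-\frac14|A|^2 .
$$
Suppose that the curvature is allowed to be a function $B(x,\nu)$ of the {\it oriented} plane, and that the left side of \eqref{eq:curv} is integrated against $V$. The identity then prescribes only the mean of $B$ over the two orientations, that is, $q_\sharp(BV)=AW$. Accordingly, we define
\begin{equation}\label{eq:Fo}
\Fo(V):=\inf\Big\{\int f(\nu,B(x,\nu))\dint V:\ B\in L^1_V,\ q_\sharp(BV)=AW\Big\}.
\end{equation}
To compare the two functionals, we introduce the {\it mean normal} and the {\it cancellation defect},
$$
\bar\nu:=\frac{\theta_+-\theta_-}{\theta_++\theta_-}\,n,\qquad
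\cD(V):=\int|\nu-\bar\nu|^2\dint V=\int_{\{\theta_+\theta_->0\}}\frac{4\,\theta_+\theta_-}{\theta_++\theta_-}\dint\Haus^2 .
$$

\begin{prop}[Completing the square]\label{prop:square}
Let $\kappa:=3\beta^2H_0^2/(6\beta+5\gamma)$ and $c_0:=\frac\beta2H_0^2-\kappa$. There are a positive definite quadratic form $Q$ and a linear map $L$ such that, for all $V\in AV^o$,
\begin{equation}\label{eq:square}
\Fo(V)=\int Q(A-L\bar\nu)\dint W+c_0\,\mu_V(K),\qquad \F(V)=\Fo(V)+\kappa\,\cD(V).
\end{equation}
\end{prop}

\begin{proof}
Set
$$
Q(A):=\frac{\beta+\gamma}2|\bar H|^2-\frac\gamma4|A|^2,\qquad (Lv)_{ijk}:=\frac{2\beta H_0}{6\beta+5\gamma}\,\delta_{ik}v_j .
$$
Since $0\le|\bar H|^2\le3|A|^2$, we have $4Q(A)\ge\min\{-\gamma,6\beta+5\gamma\}|A|^2$. Substitution gives $2Q(A,Lv)=\beta H_0\,\bar H\cdot v$ and $Q(Lv)=\kappa|v|^2$. Hence $f(\nu,A)=Q(A-L\nu)+c_0$. For $B$ as in \eqref{eq:Fo}, the mean of $B-L\nu$ over the two orientations at $x$ is $A-L\bar\nu$. Splitting into mean and variance,
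$$
\int Q(B-L\nu)\dint V=\int Q(A-L\bar\nu)\dint W+\int Q\big(B-A-L(\nu-\bar\nu)\big)\dint V .
$$
The last term vanishes for $B=A+L(\nu-\bar\nu)$, and it equals $\kappa\cD(V)$ for $B=A$.
\end{proof}

As in \cite{BLS}, fix $m^o>0$ and let $\cA:=\{V\in AV^o:\MM_{\partial\curr V}\le m^o\}$.

\begin{theorem}[Compactness and lower semicontinuity]\label{thm:lsc}
Let $V_h\in\cA$, and let $\mu_{V_h}(K)$, $\|\partial W_h\|$, and $\Fo(V_h)$ be bounded. Then there is $V\in\cA$ such that, along a subsequence,
$$
V_h\wto V,\qquad A_hW_h\wto AW,\qquad\partial W_h\wto\partial W,\qquad\Fo(V)\le\liminf_{h\to\infty}\Fo(V_h).
$$
\end{theorem}

\begin{proof}
By \eqref{eq:square} and $|\bar\nu_h|\le1$, the integrals $\int|A_h|^2\dint W_h$ are bounded, and hence so are $\int|A_h|\dint W_h$. Pass to a subsequence along which $V_h$, $A_hW_h$, and $\partial W_h$ converge weakly-$\ast$. The first limit $V$ is integral by Theorem \ref{thm:closure}, and $W_h\wto W$. The second limit has the form $AW$ by Lemma \ref{lem:riesz}. The linear identity \eqref{eq:curv} passes to the limit, so $V\in AV^o$ with curvature $A$, and the third limit is $\partial W$. Moreover $V\in\cA$, since $\MM_{\partial\curr{\,\cdot\,}}$ is a supremum of weakly-$\ast$ continuous functionals. Finally, $\bar\nu_hW_h=q_\sharp(\nu V_h)\wto q_\sharp(\nu V)=\bar\nu W$. The inequality follows from \eqref{eq:square} and Lemma \ref{lem:riesz} with $F_h=A_h-L\bar\nu_h$.
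\end{proof}

\section{Existence of minimizers}

\subsection{Single- and multiphase membranes}\label{sec:exist}

Let $N\ge1$ and $e,\veps_0>0$. For $i=1,\dots,N$, let $m^i,\sigma^i>0$ and $H_0^i\in\RR$, let $\beta^i,\gamma^i$ satisfy \eqref{eq:bounds}, and denote the corresponding functionals by $\F^i$ and $\Fo^i$. The competitors in \cite{BLS} form the set $\cC$ of all $(V^1,\dots,V^N)\in\cA^N$ such that
\begin{gather*}
\mu_{V^i}(K)=m^i\quad(i=1,\dots,N),\qquad \partial\Big(\sum_iW^i\Big)=0,\qquad\encvol\Big(\sum_iV^i\Big)=e,\\
\sum_{i\ne j}(\mu_{V^i}\otimes\mu_{V^j})\big(\{(x,y):|x-y|<\veps\}\big)\le\veps^3/\veps_0\qquad\text{for all }\veps\in(0,\veps_0).
\end{gather*}
One has to assume $\cC\ne\emptyset$, as this fails, for instance, if $3e>\max_K|x|\sum_im^i$. The energies are
$$
\F_N:=\sum_i\big(\F^i(V^i)+\sigma^i\|\partial W^i\|\big),\qquad
\Fo_N:=\sum_i\big(\Fo^i(V^i)+\sigma^i\|\partial W^i\|\big).
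$$
The single-phase problem is the case $N=1$.

\begin{theorem}[Existence]\label{thm:main}
Suppose that $\cC\neq\emptyset$.
\begin{itemize}
\item[\rm(i)] The functional $\Fo_N$ attains its minimum on $\cC$.
\item[\rm(ii)] A minimizer with $H_0^i\,\cD(V^i)=0$ for all $i$ also minimizes $\F_N$. In particular, $\F_N$ attains its minimum on $\cC$ if all $H_0^i$ vanish.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We may assume that some competitor has finite energy. By \eqref{eq:square}, every term of $\Fo_N$ is bounded below on $\cC$. Hence every term is bounded along a minimizing sequence $(V_h^1,\dots,V_h^N)$. Apply Theorem \ref{thm:lsc} to each phase. Since total variation is lower semicontinuous, the limit $(V^1,\dots,V^N)\in\cA^N$ has energy at most $\inf_\cC\Fo_N$.

It remains to check the constraints. Areas and volume are integrals of continuous functions on the compact set $K\times\Sph$, so they are preserved. By Lemma \ref{lem:unique}, $\partial(\sum_iW^i)=\lim_h\sum_i\partial W_h^i=0$. For the last constraint we argue as in \cite{BLS}. The products $\mu_{V_h^i}\otimes\mu_{V_h^j}$ converge weakly-$\ast$ to $\mu_{V^i}\otimes\mu_{V^j}$ by the Stone-Weierstrass theorem, and the measure of an open set is lower semicontinuous.

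(ii) By \eqref{eq:square} we have $\Fo_N\le\F_N$ on $\cC$, with equality at such a minimizer.
\end{proof}

\subsection{Nonexistence for the uncorrected functional}\label{sec:non}

The proof of \cite[Theorem 3.2]{BLS} infers $A_hV_h\wto AV$ from $V_h\wto V$ and $A_hW_h\wto AW$. However, the last convergence only sees test functions that are even in $\nu$, while $f$ contains the odd term $-\beta H_0\,\bar H\cdot\nu$. We now show that this gap cannot be closed.

For this purpose only, we use the following published results. Here $V\in AV^o$.
\begin{itemize}
\item[(R1)] Countably many $C^2$ surfaces cover $\mu_V$-almost all of $\RR^3$ \cite[Theorem 1]{Menne}, and $q(n)_{jk}$ has $\mu_V$-a.e.\ the approximate tangential gradient $(A_{ijk})_i$ \cite[Section 5]{Mantegazza}. Hence, on any $C^2$ surface, $A$ agrees $\mu_V$-a.e.\ with the classical tensor $P_{il}\partial_lP_{jk}$. In particular $|\bar H|^2\ge4K_G$, and the curvatures of two varifolds agree a.e.\ where they overlap.
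\item[(R2)] If $\partial W=0$ and $\bar H\in L^2_W$, then $\sup_{z,r}r^{-2}\mu_V(B_r(z))<\infty$ \cite[Appendix A]{KS}.
\item[(R3)] Almost all slices of an integer rectifiable current by a Lipschitz function are integer rectifiable. An integral $1$-cycle is a countable sum of closed Lipschitz curves whose lengths add up to its mass. An integral $2$-cycle in $\Sph$ is an integer multiple of $\curr{\Sph}$. See \cite[4.3.8, 4.2.25, 4.1.31]{Federer}.
\end{itemize}

We first control the Gauss term. The proof uses Gauss graphs as in \cite{AST}, and is in the spirit of {\sc M\"uller}'s work on distributional determinants \cite{Mueller}.

\begin{lemma}[Gauss-Bonnet]\label{lem:GB}
If $V\in AV^o$, $\partial W=0$, and $A\in L^2_W$, then $\int K_G\dint\mu_V\in2\pi\ZZ$.
\end{lemma}

\begin{proof}
Let $\widetilde V$ be the varifold in which both orientations have multiplicity $\theta:=\theta_++\theta_-$. By (R1) we may split $M$, up to a $\mu_V$-null set, into Borel pieces of $C^2$ surfaces with $C^1$ unit normal $n$. For smooth $\varphi$ on $\RR^3\times\Sph$, let $\nabla\varphi(x,\pm n(x))$ be the tangential gradient of $\varphi(\cdot,\pm n)$. Lift each piece, with multiplicity $\theta$ and orientation $\pm n$, by $x\mapsto(x,\pm n(x))$. The lifts add up to an integer rectifiable current $T$, of finite mass because $A\in L^2_W$, and
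$$
T(\zeta\,\dd\varphi\wedge\dd\psi)=\int\zeta\,\nu\cdot(\nabla\varphi\times\nabla\psi)\dint\widetilde V .
$$
The projection of $T$ to $\Sph$ takes the value $2\int K_G\dint\mu_V$ on the area form. By (R3) it suffices to prove $\partial T=0$. Constants $C$ below do not depend on $\varphi,\psi,z,r,s$.

{\it Step 1.} For $\Phi$ even in $\nu$, identity \eqref{eq:curv} reads $\int(\nabla\Phi+\Phi\bar H)\dint\widetilde V=0$. Take $\Phi=\nu_j\varphi$ with $\varphi$ odd. The matrices $\nabla_i\nu_j$ and $\bar H_i\nu_j$ are symmetric, so antisymmetrization gives $\int\nu\times\nabla\varphi\dint\widetilde V=0$. For even $\varphi$ this holds by symmetry. Thus $\partial T(\varphi\,\dd x_l)=0$ for all $\varphi$ and $l$, and so
\begin{equation}\label{eq:horizontal}
\partial T(\varphi\,\dd g)=0\qquad\text{for all smooth }\varphi=\varphi(x,\nu)\text{ and }g=g(x).
\end{equation}

{\it Step 2.} Fix $\varphi,\psi$, and let $\alpha$ be the first marginal of $(|\nabla\varphi|^2+|\nabla\psi|^2)\widetilde V$. Given $z\in\RR^3$, let $S_r$ be the slices of $T$ by $\varrho:=|x-z|$. Taking for $g$ functions of $\varrho$ in \eqref{eq:horizontal}, we find $\partial S_r=0$ for a.e.\ $r$. On a closed curve, $|\oint\varphi\,\dd\psi|\le\oint|\dd\varphi|\oint|\dd\psi|$. So (R3) gives $|S_r(\varphi\,\dd\psi)|\le v_\varphi(r)\,v_\psi(r)$, where $v_\varphi(r)$ is the total variation of $\varphi$ along $S_r$. By the coarea formula, $\int_Jv_\varphi=\int_{\{\varrho\in J\}}|\nabla\varrho\times\nabla\varphi|\dint\widetilde V$ for intervals $J$. The Cauchy-Schwarz inequality and differentiation then yield, for a.e.\ $r$,
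$$
v_\varphi(r)^2\le a'(r)\,\frac{\dd}{\dd r}\alpha(B_r(z)),\qquad a(r):=\int_{\{\varrho<r\}}|\nabla\varrho|^2\dint\widetilde V,
$$
and likewise for $\psi$. Testing \eqref{eq:curv} with radial cutoffs of $(x-z)_i$, summing over $i$, and using (R2) and $\bar H\in L^2_W$, we get $ra'(r)=\int_{\{\varrho<r\}}(2+\bar H\cdot(x-z))\dint\widetilde V\le Cr^2$. Therefore
$$
|S_r(\varphi\,\dd\psi)|\le Cr\,\frac{\dd}{\dd r}\alpha(B_r(z)).
$$
Consider the distribution $\ell(\zeta):=\partial T(\zeta\varphi\,\dd\psi)$ on $\RR^3$. Fix a smooth $\eta\ge0$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. For $\zeta=\eta(\varrho/s)$ we obtain
$$
|\ell(\zeta)|=\Big|T(\zeta\,\dd\varphi\wedge\dd\psi)+\frac1s\int_0^s\eta'(r/s)\,S_r(\varphi\,\dd\psi)\dint r\Big|\le C\alpha(B_s(z)).
$$
So the mollifications of $\ell$ are bounded by $Cs^{-3}\alpha(B_s(\cdot))$. Letting $s\to0$ shows that $\ell$ is a measure with $|\ell|\le C\alpha$.

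{\it Step 3.} Let $\psi$ be even in $\nu$, so that the tangent vector $\nabla\psi$ depends only on $x$. By \eqref{eq:horizontal}, $\ell$ does not change if $(\varphi,\psi)$ is replaced by $(\varphi/k,\,k(\psi-v\cdot x))$. Hence, for $\mu_V$-a.e.\ $x$,
$$
\Big|\frac{\dd\ell}{\dd\mu_V}(x)\Big|\le C\sum_\pm\big(k^{-2}|\nabla\varphi|^2+k^2|\nabla\psi-Pv|^2\big)(x,\pm n(x))\qquad\text{for all }k\in\NN,\ v\in\mathbb Q^3 .
$$
Let $v\to\nabla\psi(x)$ and then $k\to\infty$. We get $\ell=0$, so $\partial T(\varphi\,\dd\psi)=0$. Such forms span all $1$-forms, because $\dd\nu_j=\nu_k\,\dd(\nu_j\nu_k)$ on $\Sph$.
\end{proof}

Two devices in the next proof come from {\sc M\"uller \& R\"oger} \cite{MR}: testing with the position vector in the ball, and gaining area by a small inward dent.

\begin{theorem}[Nonexistence]\label{thm:non}
Let $N=1$, $K=\overline{B_1(0)}$, $m:=m^1=12\pi$, $e=4\pi/3$, and $m^o>0$. Assume \eqref{eq:bounds} and $0<|H_0|\le1/25$. Then
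$$
\inf_\cC\F=F_\ast:=\Big(\frac\beta2\lambda^2+\gamma\Big)m,\qquad\lambda:=2+\frac{H_0}3,
$$
and the infimum is not attained.
\end{theorem}

\begin{proof}
{\it Step 1: every $V\in\cC$ has $\F(V)>F_\ast$.} We may assume $\F(V)<\infty$, so that $A\in L^2_W$. By Lemma \ref{lem:GB}, the number $\Gamma:=\int K_G\dint\mu_V$ is either at most $12\pi$ or at least $14\pi$.

Suppose that $\Gamma\le12\pi$. Taking $\varphi=x_i$ in \eqref{eq:curv} and summing gives $\int\bar H\cdot x\dint V=-2m$. Hence
\begin{equation}\label{eq:calib}
\int(\bar H-H_0\nu)\cdot x\dint V=-2m-3H_0\encvol(V)=-\lambda m .
\end{equation}
Since $|x|\le1$, it follows that $\int|\bar H-H_0\nu|^2\dint V\ge\lambda^2m$. Equality would require $|x|=1$ and $\bar H-H_0\nu=-\lambda x$ almost everywhere. Then $\bar H=-2x$ by (R1), and so $\nu=x/3$, which is absurd. As $\gamma\Gamma\ge\gamma m$, we obtain $\F(V)>F_\ast$.

Suppose that $\Gamma\ge14\pi$, and put $t:=|H_0|$. From $|\bar H|^2\ge4K_G$ and $m\le\Gamma$ we get $\|\bar H-H_0\nu\|_{L^2_V}\ge(2-t)\sqrt\Gamma$. Thus $\F(V)\ge(\frac\beta2(2-t)^2+\gamma)\Gamma$, where the coefficient of $\Gamma$ is positive. By \eqref{eq:bounds},
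$$
\frac{\F(V)-F_\ast}{2\pi}\ge\frac72\beta(2-t)^2-3\beta\Big(2+\frac t3\Big)^2+\gamma\ge(2-18t)\beta+\gamma>0 .
$$

{\it Step 2: three crossing spheres.} Let $p$ be the even, $3$-periodic $C^{1,1}$ function with $p(0)=0$ and
$$
p''(s)=-\tfrac43H_0\quad\text{for }|s|<\tfrac12,\qquad p''(s)=\tfrac23H_0\quad\text{for }\tfrac12<|s|<\tfrac32 .
$$
It exists because these values have mean zero. Choose $0\le\eta\in C_c^\infty(-1,1)$ with $c:=\int(\frac12\eta'^2-2\eta)>0$; a large multiple of any nonzero bump will do. Let $\vartheta\in[-\frac\pi2,\frac\pi2]$ be the latitude on $\Sph$. For small $\delta>0$, take a cutoff $\chi(\vartheta)$ that equals $1$ for $|\vartheta|\le\frac\pi2-2\delta$ and $0$ for $|\vartheta|\ge\frac\pi2-\delta$, with $|\chi^{(k)}|\le C\delta^{-k}$ for $k\le2$. For $j=0,1,2$ define
$$
w_j(\vartheta):=\delta^4\chi(\vartheta)\,p(\vartheta/\delta^2+j)-\delta^2\eta(\vartheta/\delta),\qquad
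\Sigma_j:=\{\rho\,(1+w_j)\,y:\ y\in\Sph\}.
$$
The area of $\Sigma_j$ is
$$
2\pi\rho^2\int\big(1+2w_j+\tfrac12w_j'^2+O(\delta^4)\big)\cos\vartheta\dint\vartheta=\rho^2\big(4\pi+2\pi c\,\delta^3+O(\delta^4)\big).
$$
We choose $\rho=1-\frac c4\delta^3+O(\delta^4)$ so that the three areas add up to $12\pi$. Since $w_j\le C\delta^4$, the surfaces lie in $K$. They are closed and of class $C^{1,1}$, so their sum satisfies \eqref{eq:curv} with $\partial W=0$ and with the classical curvature on each sheet. The classical Gauss-Bonnet theorem, which extends to them by smoothing $w_j$, gives $\Gamma=12\pi$.

{\it Step 3: orientation and energy.} Orient $\Sigma_j$ inwards where $\vartheta/\delta^2+j\in(-\frac12,\frac12)+3\ZZ$, and outwards elsewhere. At almost every latitude exactly one sheet points inwards. Since $p(\frac12)=p(-\frac12)$, the inward parts join up to a closed Lipschitz radial graph $\Sigma_\ast$. The associated current is $\sum_j\curr{\Sigma_j}-2\curr{\Sigma_\ast}$, with all four graphs oriented outwards. It has no boundary, and it encloses the volume $4\pi/3+O(\delta^3)$.

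Over the cap $\{\vartheta>\frac\pi2-\delta\}$, whose area is of order $\delta^2$, all sheets lie on one round sphere, with multiplicity $2$ outwards and $1$ inwards. Changing these multiplicities to $(3,0)$ or $(1,2)$ on a suitable smaller cap makes the volume exactly $4\pi/3$. This leaves $W$ unchanged and creates a boundary current of mass $O(\delta)$. For small $\delta$ we have thus constructed $V_\delta\in\cC$.

We have $w_j''=O(1)$, while $w_j$, $w_j'$, and $w_j'\tan\vartheta$ are $O(\delta)$. So the principal curvatures of $\Sigma_j$ are $1-w_j''+O(\delta)$ and $1+O(\delta)$, and $\bar H=(w_j''-2)x+O(\delta)$. For $\delta<|\vartheta|<\frac\pi2-2\delta$, the choice of $p''$ gives
$$
\bar H-H_0\nu=-\lambda x+O(\delta)
$$
on both the outward and the inward parts. The remaining region has area $O(\delta)$ and bounded curvature. Hence $\F(V_\delta)\to F_\ast$.
\end{proof}

As $\delta\to0$, the varifolds $V_\delta$ converge to the unit sphere with multiplicities $(2,1)$, and their curvature measures converge by Theorem \ref{thm:lsc}. The limit belongs to $\cC$, so its energy exceeds $F_\ast$. Thus the lower semicontinuity statement \cite[Theorem 3.2]{BLS} fails as well.

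\begin{cor}[Nonexistence, two-phase case]\label{cor:non}
There are data with $N=2$ for which $\inf_\cC\F_2$ is finite and not attained.
\end{cor}

\begin{proof}
Let phase $1$ be as in Theorem \ref{thm:non}. Put $\Sigma:=\partial B_3(0)$, $K:=\overline{B_1(0)}\cup\Sigma$, $m^2:=36\pi$, $e:=4\pi/3+36\pi$, $\veps_0:=1$, and $(\beta^2,\gamma^2):=k(\beta^1,\gamma^1)$ with $k\ge2$. Give phase $2$ the spontaneous curvature $-2/3$. Pairing $V_\delta$ with the outward oriented sphere $\Sigma$ shows that $\inf_\cC\F_2\le F_\ast+4\pi k\gamma^1$.

Given a competitor of finite energy, split $V^1+V^2$ into its part $V'$ in the ball and its part $V''$ on $\Sigma$. Neither has a boundary measure. By (R1) and \eqref{eq:curv}, the total multiplicity on $\Sigma$ of any element of $AV^o$ has total variation at most $\|\partial W\|$. So $V''$ has constant multiplicity. The area constraint excludes values above $1$, and the volume constraint excludes $0$. Hence $V'$ has mass $12\pi$.

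Let $a$ be the area of the inward oriented part of $\Sigma$. Then $\F^2(V'')=4\pi k\gamma^1+\frac89k\beta^1a$ and $\encvol(V')=4\pi/3+2a$. Step 1 above, with this volume in \eqref{eq:calib}, gives $\F^1(V')\ge F_\ast-Ca$. Here $C$ is independent of $k$, and the inequality is strict if $a=0$. We can therefore fix $k$ so large that always $\F^1(V')+\F^2(V'')>F_\ast+4\pi k\gamma^1$.

Let $s\le12\pi$ be the area of phase $1$ on $\Sigma$, which is also the mass of phase $2$ in the ball. The isoperimetric inequality on $\Sigma$ gives $\|\partial W^1\|\ge cs$ for an absolute constant $c>0$. The energy densities satisfy $f^2\ge f^1-C_k$ everywhere and $f^1\ge f^2-C_k$ on $\Sigma$. Using (R1), we find
$$
\F_2(V^1,V^2)\ge\F^1(V')+\F^2(V'')+(c\,\sigma^1-2C_k)s>F_\ast+4\pi k\gamma^1
$$
as soon as $\sigma^1\ge2C_k/c$.
\end{proof}

\end{document}
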